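\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ball}{\mathcal{B}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Energy estimates for regularized cloaks]{On Energy Estimates for Regularized Full- and Partial-Cloaks in Acoustic Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

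\begin{abstract}
We give a short proof of the two near-invisibility theorems of Deng, Liu and Uhlmann \cite{DLU}. Let a cloak be built by blowing up a $\delta$-neighborhood of a set $\Gamma_0\subset\RR^3$, lined with a lossy layer. If $\Gamma_0$ is a curve, the scattering amplitude is $O(\delta^2)$. If $\Gamma_0$ is a convex planar screen, it is $O(\epsilon+\delta)$ for waves arriving at an angle at most $\epsilon$ to the screen. Both bounds are uniform in the cloaked content. The proof rests on two energy inequalities, together with one explicit change of variables for each geometry, and it needs no boundary integral equations or asymptotic expansions. For the screen it gives a slightly stronger bound, symmetric in the directions of incidence and observation.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the accuracy of approximate invisibility cloaks for the Helmholtz equation. Transformation optics, introduced in \cite{GLU} for electrostatics and in \cite{Leo,PSS} for waves, hides a region by opening up a negligible set of a homogeneous virtual space. The resulting materials are singular. They become regular if one opens up a set of small thickness $\delta$ instead \cite{KSVW}, at the price of some scattering. A lossy layer is then needed to keep the hidden content from resonating. For cloaks generated by a point, bounds independent of the content were proved in \cite{KOVW,Ng1,LS}.

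Li, Liu, Rondi and Uhlmann \cite{LLRU} allowed more general generating sets $\Gamma_0$ and proved, without a rate, that the field converges to the one scattered by a sound-hard $\Gamma_0$. A thin cylinder with a Dirichlet condition was studied by Nguyen \cite{Ng2}. Deng, Liu and Uhlmann \cite{DLU} obtained the rate $\delta^2$ for a curve and the rate $\epsilon+\delta$ for a flat screen at grazing incidence; see \cite{DLU2} for Maxwell's equations. Their argument, the only one we know for these two results, represents the field as a single layer potential. It expands the boundary integral operators in $\delta$ on each piece of the boundary, and then closes a coupled system of $H^{-3/2}$ estimates for the rescaled flux.

We prove both results by energy estimates alone. The energy of the scattered wave and the energy of the lossy layer are each controlled by one boundary integral. The two integrals lie in opposite sectors of the complex plane, so their difference controls both energies. For a curve, it then remains to bound the flux of a plane wave through a thin tube, which we do by collapsing the tube onto the curve. For a screen, a stretched reflection shows that the layer is sound-hard up to $O(\delta)$, and a splitting into even and odd parts finishes the proof.

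Several ingredients have precedents. Controlling the field in the layer through the imaginary part of Green's identity is standard in \cite{KOVW,Ng1,LS,DLU}. Uniform exterior estimates are proved by contradiction in \cite{Ng1,Ng2,MR,LLRU}, and symmetry of the virtual domain is exploited in \cite{Ng2}. Our Lemma~\ref{lem:ext} is a version, uniform in $\delta$, of a coercivity principle familiar from the factorization method \cite{KG}. Since it uses the sign of the radiated energy, we never need to identify a limiting boundary condition, and Mosco convergence is avoided. Obtaining a bound of the order of the volume by pairing two quantities of the order of its square root is the pattern of the theory of small inclusions \cite{CV}.

Section~2 describes the cloaking structure, and Section~3 proves the estimates common to both geometries. The full-cloak is treated in Section~4 (Theorem~\ref{thm:full}) and the partial-cloak in Section~5 (Theorem~\ref{thm:partial}).

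\section{Wave scattering and the virtual cloaking structure}

Fix a wave number $\omega>0$. A \emph{regular medium} is a pair $(\sigma,q)$ of bounded measurable coefficients, equal to $(I,1)$ outside a bounded set, such that $\sigma$ is real, symmetric and uniformly positive definite, $\Re q$ has a positive lower bound, and $\Im q\ge0$. A solution of $\Delta w+\omega^2w=0$ outside a bounded set is \emph{radiating} if $\p_{|\x|}w-i\omega w=o(|\x|^{-1})$ uniformly at infinity. In that case
\[
w(\x)=\frac{e^{i\omega|\x|}}{|\x|}\,w_\infty(\hat\x)+O(|\x|^{-2}),\qquad \hat\x=\x/|\x|.
\]
For an incident wave $u^i=e^{i\omega\x\cdot\dd}$, $\dd\in\Sp$, the total field $u\in H^1_{loc}(\RR^3)$ solves
\begin{equation}\label{eq:sys}
\nabla\cdot(\sigma\nabla u)+\omega^2qu=0\quad\text{in }\RR^3,\qquad w:=u-u^i\ \text{ is radiating}.
\end{equation}
The \emph{scattering amplitude} is $u_\infty(\hat\x,\dd):=w_\infty(\hat\x)$.

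The physical cloak of \cite{LLRU,DLU} is the push-forward of a virtual medium under a bi-Lipschitz map that is the identity outside a bounded set. Such a change of variables does not affect $u_\infty$, so we work only with the virtual medium.

Let $\Gamma_0$ be a compact set with connected complement, and let $D_r$, $0<r\le1$, be bounded Lipschitz domains containing $\Gamma_0$, with $D_{r}\Subset D_{r'}$ for $r<r'$. Write $\rho(\x)=\dist(\x,\Gamma_0)$, and let $\z(\x)$ be the point of $\Gamma_0$ nearest to $\x$, so that $\rho\nabla\rho=\x-\z$. The blow-up of $D_\delta$ and its Jacobian matrix are
\begin{equation}\label{eq:A}
A(\x)=\z(\x)+\delta^{-1}(\x-\z(\x)),\qquad B=\nabla A.
\end{equation}
With fixed constants $\alpha,\beta,\gamma>0$, the virtual medium is
\begin{equation}\label{eq:medium}
(\sigma,q)=\begin{cases}
(I,1)&\text{in }\RR^3\setminus\overline{D_\delta},\\
(\sigma_l,q_l):=(\gamma B^{-2},\ \alpha+i\beta)&\text{in }L_\delta:=D_\delta\setminus\overline{D_{\delta/2}},\\
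(\sigma_a,q_a)&\text{in }D_{\delta/2}.
\end{cases}
\end{equation}
Here $L_\delta$ is the lossy layer and $(\sigma_a,q_a)$ is an arbitrary regular content.

We shall check that both geometries have the following properties, for some constants $0<\rho_0\le1\le\kappa$ and all small $\delta$. Here $\nu$ is the outward normal of $D_\delta$.
\begin{itemize}
\item[(G1)] On $\{\rho\le\rho_0\}$ the map $\z$ is single-valued and Lipschitz, and $\Delta\rho\ge0$ a.e.\ in $\{0<\rho<\rho_0\}$.
\item[(G2)] $\overline{D_\delta}\subset\{\rho<\kappa\delta\}$, and $\p_\nu\rho\ge0$ a.e.\ on $\p D_\delta$.
\item[(G3)] $A$ maps $D_{\delta/2}$ onto $D_{1/2}$ and $\p D_\delta$ onto $\p D_1$. The matrix $B$ is symmetric and $B\ge\kappa^{-1}I$.
\end{itemize}
Throughout, $\delta$ is below a threshold $\delta_0\le1/2$. This threshold and the constants $C,K$ depend only on $\omega,\alpha,\beta,\gamma$ and the geometry. They never depend on $\delta$, $\hat\x$, $\dd$, $\sigma_a$ or $q_a$.

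\begin{rem}\label{rem:layer}
The proofs apply without change to any regular layer with $\sigma_l\le CB^{-2}$, $|q_l|\le C$ and $\Im q_l\ge1/C$.
\end{rem}

\section{Energy estimates}

In this section we assume (G1)--(G3). Fix an open ball $\Ball\supset\{\rho\le1\}$ centered at the origin, and put
\[
E_\delta=\Ball\setminus\overline{D_\delta},\qquad \|\varphi\|=\|\varphi\|_{H^1(E_\delta)},\qquad \la f,\varphi\ra=\int_{\p D_\delta}f\varphi .
\]
The last integral denotes the bilinear pairing of $H^{-1/2}$ and $H^{1/2}$. Normal derivatives on $\p D_\delta$ are taken from outside. A \emph{plane wave} is a function $e^{i\omega\x\cdot\theta}$ with $\theta\in\Sp$.

We use three classical facts about a radiating solution $w$ outside $D_\delta$; see \cite[Chapter~2]{CK}. First, outside any sphere enclosing $\overline{D_\delta}$, it is given by Green's formula in terms of its Cauchy data on that sphere. Second,
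\begin{equation}\label{eq:classical}
\Im\int_{\p\Ball}\bar w\,\p_{|\x|}w=\omega\int_{\Sp}|w_\infty|^2,\qquad
4\pi w_\infty(\hat\x)=\la\p_\nu v,w\ra-\la\p_\nu w,v\ra,
\end{equation}
where $v(\mathbf y)=e^{-i\omega\hat\x\cdot\mathbf y}$. Third, $w_\infty=0$ implies $w=0$ outside $\Ball$ (Rellich's lemma).

\subsection{The exterior}

\begin{lem}\label{lem:hardy}
For $\varphi\in H^1(E_\delta)$ and $0<\tau\le\rho_0/2$,
\[
\int_{E_\delta\cap\{\rho<\tau\}}|\varphi|^2\le C\tau\|\varphi\|^2,\qquad
\int_{\p D_\delta}|\varphi|^2\,\p_\nu\rho\le C\|\varphi\|^2 .
\]
\end{lem}

\begin{proof}
Let $h\ge0$ be piecewise linear and zero on $[\rho_0,\infty)$. Apply the divergence theorem to $|\varphi|^2h(\rho)\nabla\rho$ in $E_\delta$ and discard the term containing $\Delta\rho\ge0$. This gives
\[
\int_{\p D_\delta}h(\rho)|\varphi|^2\,\p_\nu\rho+\int_{E_\delta}h'(\rho)|\varphi|^2
\le2\int_{E_\delta}h(\rho)|\varphi||\nabla\varphi|\le(\max h)\|\varphi\|^2 .
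\]
The boundary term is nonnegative by (G2). For the first estimate, let $h$ take the values $0,\tau,0$ at the nodes $0,\tau,\rho_0$. Then $h'=1$ on $(0,\tau)$ and $|h'|\le2\tau/\rho_0$ beyond. For the second, take $h(t)=(1-t/\rho_0)_+$.
\end{proof}

\begin{lem}\label{lem:ext}
Let $w\in H^1(E_\delta)$ be any radiating solution in $\RR^3\setminus\overline{D_\delta}$, and put $J=\la\p_\nu w,\bar w\ra$. Then $\Im J\ge0$ and
\begin{equation}\label{eq:ext}
\|w\|^2\le-2\Re J+K\Im J .
\end{equation}
In particular, $\|w\|^2\le C|J|$.
\end{lem}

\begin{proof}
Green's identity in $E_\delta$ reads
\begin{equation}\label{eq:green}
J=-\|w\|^2+(1+\omega^2)\int_{E_\delta}|w|^2+\int_{\p\Ball}\bar w\,\p_{|\x|}w .
\end{equation}
Hence $\Im J=\omega\int_{\Sp}|w_\infty|^2\ge0$. If \eqref{eq:ext} fails for every choice of $K$ and $\delta_0$, there are $\delta_n\to0$ and radiating solutions $w_n$ outside $D_{\delta_n}$ with
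\begin{equation}\label{eq:contra}
\|w_n\|=1,\qquad -2\Re J_n+n\Im J_n<1 .
\end{equation}
By interior elliptic estimates, a subsequence converges in $C^1_{loc}(\Ball\setminus\Gamma_0)$. By Green's formula on a slightly smaller sphere, it converges in $C^1_{loc}(\RR^3\setminus\Gamma_0)$ to a radiating solution $w_*$.

By \eqref{eq:green} the numbers $J_n$ are bounded, so \eqref{eq:contra} forces $\Im J_n\to0$. Thus $w_*$ has zero far field. Rellich's lemma and analyticity give $w_*=0$ in the connected set $\RR^3\setminus\Gamma_0$. Lemma~\ref{lem:hardy} now yields $\limsup\int_{E_{\delta_n}}|w_n|^2\le C\tau$ for every small $\tau$. So the last two terms of \eqref{eq:green} tend to zero, and $J_n\to-1$. Since $\Im J_n\ge0$, this contradicts \eqref{eq:contra}.
\end{proof}

\subsection{The lossy layer}
From now on $u$ solves \eqref{eq:sys} for the medium \eqref{eq:medium}, and $w=u-u^i$. In weak form,
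\begin{equation}\label{eq:weak}
\la\p_\nu u,\varphi\ra=\int_{D_\delta}\big(\sigma\nabla u\cdot\nabla\varphi-\omega^2qu\varphi\big),\qquad\varphi\in H^1(D_\delta).
\end{equation}
Fix a smooth function $0\le\chi_1\le1$ that vanishes near $\overline{D_{1/2}}$ and equals $1$ on $\p D_1$. Set $\chi=\chi_1\circ A$ and $|\xi|_\sigma^2=\sigma_l\xi\cdot\bar\xi$. By (G3), $\chi$ vanishes near $\overline{D_{\delta/2}}$ and equals $1$ on $\p D_\delta$. Moreover $\nabla\chi=B\,(\nabla\chi_1)\circ A$, and therefore
\[
|\nabla\chi|_\sigma\le C\quad\text{in }L_\delta .
\]
Define, for $\varphi\in H^1(L_\delta)$,
\[
[\varphi]^2=\int_{L_\delta}\big(|\nabla\varphi|_\sigma^2+|\varphi|^2\big),\qquad
M^2=\int_{L_\delta}\big(\chi^2|\nabla u|_\sigma^2+|u|^2\big).
\]
Since $\sigma_l\le CI$, every plane wave $p$ satisfies $[p]\le C|D_\delta|^{1/2}$.

\begin{lem}\label{lem:layer}
Put $Q=\la\p_\nu u,\bar u\ra$. Then $\Im Q\le0$ and
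\begin{align}
M^2&\le2\Re Q-K\Im Q,\label{eq:layer}\\
|\la\p_\nu u,\varphi\ra|&\le CM[\varphi]\qquad\text{for all }\varphi\in H^1(L_\delta).\label{eq:flux}
\end{align}
\end{lem}

\begin{proof}
Take $\bar u$ as the test function in \eqref{eq:weak}. Since $\sigma_a$ is real and symmetric and $\Im q_a\ge0$,
\begin{equation}\label{eq:absorb}
-\Im Q\ge\omega^2\beta\int_{L_\delta}|u|^2 .
\end{equation}
This is the only place where the content enters. Next take $\chi^2\varphi$, extended by zero to $D_{\delta/2}$:
\[
\la\p_\nu u,\varphi\ra=\int_{L_\delta}\Big(\chi\,\sigma_l\nabla u\cdot(\chi\nabla\varphi+2\varphi\nabla\chi)-\omega^2q_l\chi^2u\varphi\Big).
\]
The Cauchy--Schwarz inequality gives \eqref{eq:flux}. With $\varphi=\bar u$, Young's inequality gives $\Re Q\ge\frac12M^2-C\int_{L_\delta}|u|^2$. Together with \eqref{eq:absorb}, this is \eqref{eq:layer}.
\end{proof}

Finally, insert $\p_\nu w=\p_\nu u-\p_\nu u^i$ in the second formula of \eqref{eq:classical}. We have $|\la\p_\nu u,v\ra|\le CM|D_\delta|^{1/2}$ by \eqref{eq:flux}. Also $\la\p_\nu u^i,v\ra=\int_{D_\delta}(\nabla u^i\cdot\nabla v-\omega^2u^iv)$ is at most $2\omega^2|D_\delta|$ in modulus. Hence
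\begin{equation}\label{eq:amp}
|u_\infty(\hat\x,\dd)|\le C\Big(|\la\p_\nu v,w\ra|+M|D_\delta|^{1/2}+|D_\delta|\Big).
\end{equation}

\section{Regularized full-cloak}

We take the geometry of \cite[Section~4]{DLU}. Let $\Gamma_0$ be a smooth simple arc with endpoints $P_0,Q_0$, unit tangent $T$ and curvature vector $\kk$. The normalization is that the normal disks of radius $1$ form a regular tube; in particular $\max|\kk|<1$. The domain $D_r$ consists of the tube of normal disks of radius $r$ and two caps,
\[
P_0+r(D^a-P_0)\qquad\text{and}\qquad Q_0+r(D^b-Q_0),
\]
attached along its end disks. The fixed caps $D^a,D^b$ may have any shape for which the $D_r$ are Lipschitz domains with $D_r\Subset D_{r'}$ for $r<r'$. (In \cite{DLU} the boundaries are taken to be $C^3$.)

\begin{thm}\label{thm:full}
Let $D_\delta$ be generated by a curve as above, and let the medium be \eqref{eq:medium}. There are $\delta_0,C>0$, independent of $\sigma_a$ and $q_a$, such that for $\delta<\delta_0$,
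\[
|u_\infty(\hat\x,\dd)|\le C\delta^2\qquad\text{for all }\hat\x,\dd\in\Sp .
\]
\end{thm}

This is Theorem~4.1 of \cite{DLU}. We first check the conditions of Section~2.

\subsection{The geometry of the tube}
Apply the tubular neighborhood theorem to a slight prolongation of the arc. It shows that $\z$ is single-valued and Lipschitz on $\{\rho\le\rho_0\}$ for some $\rho_0\le1/2$. Where $\z(\x)$ is an endpoint, $\nabla\z=0$ a.e. Elsewhere, differentiating $(\x-\z)\cdot T=0$ gives
\[
\nabla\z=\frac{T\otimes T}{1-\mu},\qquad \mu=\kk\cdot(\x-\z),\qquad|\mu|\le\rho\max|\kk| .
\]
The divergence of $\rho\nabla\rho=\x-\z$ then yields $\rho\Delta\rho=2-\tr\nabla\z\ge0$. This is (G1).

Since the $D_r$ are nested, the segment from $P_0$ to a point of its cap stays in $D_\delta$, and so it cannot cross the lateral surface. The cap therefore lies on the outer side of the normal plane at $P_0$, and $\z=P_0$ on it for small $\delta$. The same holds at $Q_0$. Thus $A$ is the blow-up used in \cite{DLU}, and it maps $D_{r\delta}$ onto $D_r$ and $\p D_\delta$ onto $\p D_1$. For $\x\in\p D_\delta$ and $0<t<1$, the point $\z+t(\x-\z)$ lies on $\p D_{t\delta}\subset D_\delta$. Hence $\p_\nu\rho\ge0$, and (G2) holds because the caps have size $O(\delta)$.

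The matrix $B=\delta^{-1}I-(\delta^{-1}-1)\nabla\z$ is symmetric. Its eigenvalues are $\delta^{-1}$, except for the one along $T$ in the tube, which is
\[
b=\frac{1-\mu/\delta}{1-\mu},\qquad \tfrac12(1-\max|\kk|)\le b\le4 .
\]
This proves (G3).

\begin{rem}
The formula for $B$ displayed in \cite{DLU} has $1$ in place of $b$, which is exact for a straight segment. By Remark~\ref{rem:layer}, our proof covers the layer defined by either matrix.
\end{rem}

\subsection{The flux of a plane wave}

\begin{lem}\label{lem:collapse}
For every plane wave $p$ and every $\varphi\in H^1(E_\delta)$,
\[
|\la\p_\nu p,\varphi\ra|\le C\delta\|\varphi\| .
\]
\end{lem}

\begin{proof}
Let $\eta(t)=\min\{1,(2-t)_+\}$, and collapse the tube by the map
\[
\Phi(\x)=\x-\eta\Big(\frac{\rho(\x)}{\kappa\delta}\Big)(\x-\z(\x)).
\]
It equals $\z$ on $\{\rho<\kappa\delta\}$ and is the identity on $\{\rho>2\kappa\delta\}$. Since $|\x-\z|=\rho$, it is Lipschitz with $|\nabla\Phi|\le C$. Writing $\adj$ for the adjugate matrix, set
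\[
X=\adj(\nabla\Phi)\,(\nabla p)\circ\Phi .
\]
Piola's identity says that the columns of $\adj(\nabla\Phi)$ are divergence free \cite[\S8.1.4]{Ev}. With the chain rule it gives
\[
\nabla\cdot X=\det(\nabla\Phi)\,(\Delta p)\circ\Phi .
\]
This classical formula for smooth maps holds for our $\Phi$ in the sense of distributions, by mollification and dominated convergence.

On $\{\rho<\kappa\delta\}$ the matrix $\nabla\Phi=\nabla\z$ has rank at most one, so $X=0$ there. Hence $Z=\nabla p-X$ equals $\nabla p$ near $\overline{D_\delta}$ and satisfies $|Z|+|\nabla\cdot Z|\le C$. It is supported in $\{\rho\le2\kappa\delta\}$, a set of volume $O(\delta^2)$. Therefore
\[
|\la\p_\nu p,\varphi\ra|=\Big|\int_{E_\delta}\big(Z\cdot\nabla\varphi+\varphi\,\nabla\cdot Z\big)\Big|\le C\delta\|\varphi\| .\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
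As $\Im J\ge0\ge\Im Q$, we may use the same $K$ in \eqref{eq:ext} and \eqref{eq:layer}. Adding the two inequalities, we get
\[
M^2+\|w\|^2\le2\Re(Q-J)-K\Im(Q-J)\le C|Q-J| .
\]
Since $u=u^i+w$,
\[
Q-J=\la\p_\nu u,\overline{u^i}\ra+\la\p_\nu u^i,\bar w\ra .
\]
Now $|D_\delta|\le C\delta^2$, so \eqref{eq:flux} and Lemma~\ref{lem:collapse} give $|Q-J|\le C\delta(M+\|w\|)$. It follows that
\[
M+\|w\|\le C\delta .
\]
Using Lemma~\ref{lem:collapse} once more, with $p=v$, we conclude from \eqref{eq:amp} that
\[
|u_\infty(\hat\x,\dd)|\le C(\delta\|w\|+\delta M+\delta^2)\le C\delta^2 .\qedhere
\]
\end{proof}

\section{Regularized partial-cloak}

Let $\Gamma_0$ be a compact convex subset of the plane $\{x_3=0\}$ with nonempty relative interior. Put $\n=(0,0,1)$ and $D_r=\{\rho<r\}$.

When $\Gamma_0$ is a square, $D_r$ is the union of a slab, four half-cylinders and four quarter-balls considered in \cite[Section~5]{DLU}. The map \eqref{eq:A} dilates these pieces by $\delta^{-1}$ in one, two and three directions respectively. (In \cite{DLU} it is written out on the slab, with a reference to \cite{LLRU} for the other pieces.)

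\begin{thm}\label{thm:partial}
Let $D_\delta$ be generated by a screen as above, and let the medium be \eqref{eq:medium}. There are $\delta_0,C>0$, independent of $\sigma_a$ and $q_a$, such that for $\delta<\delta_0$,
\[
|u_\infty(\hat\x,\dd)|\le C\big(\delta+|\dd\cdot\n|\,|\hat\x\cdot\n|\big)\qquad\text{for all }\hat\x,\dd\in\Sp .
\]
In particular, if $|\dd\cdot\n|\le\epsilon$, then $|u_\infty(\hat\x,\dd)|\le C(\epsilon+\delta)$ for every $\hat\x$.
\end{thm}

\begin{rem}
For a square, the last assertion is Theorem~5.1 of \cite{DLU}. The first bound shows that the same accuracy holds for arbitrary incidence and grazing observation.
\end{rem}

\subsection{The geometry of the screen}
By convexity, $\z$ is $1$-Lipschitz and $\rho$ is convex. Also $\nu=\nabla\rho$ on $\p D_\delta$. This gives (G1) and (G2), and Lemma~\ref{lem:hardy} contains the uniform trace inequality
\begin{equation}\label{eq:trace}
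\|\varphi\|_{L^2(\p D_\delta)}\le C\|\varphi\| .
\end{equation}
Off $\Gamma_0$ the field $\nabla\rho$ is locally Lipschitz and has unit length. So at almost every point the Hessian of $\rho$ is $\diag(0,k_1,k_2)$, with $k_1,k_2\ge0$, in an orthonormal basis whose first vector is $\nabla\rho$. Put $s=\rho/\delta$. Since $A(\x)=\x+(1-\delta)s\nabla\rho$, in this basis
\begin{equation}\label{eq:B}
B=\diag\big(\delta^{-1},\ 1+(1-\delta)sk_1,\ 1+(1-\delta)sk_2\big)\ge I .
\end{equation}
As $\rho\circ A=\rho/\delta$ and $A$ preserves the normal rays, (G3) follows.

\begin{lem}\label{lem:reflect}
For every $\varphi\in H^1(E_\delta)$ there is $\tilde\varphi\in H^1(L_\delta)$ with the same trace on $\p D_\delta$ and with $[\tilde\varphi]\le C\delta^{1/2}\|\varphi\|$.
\end{lem}

\begin{proof}
On $L_\delta$ we have $1/2<s<1$. Define the stretched reflection
\[
\Psi(\x)=\x+(1-s)\nabla\rho(\x).
\]
It moves each point along its normal ray from distance $s\delta$ to distance $s\delta+1-s$. So it is a bi-Lipschitz map of $L_\delta$ onto $\{\delta<\rho<(1+\delta)/2\}\subset E_\delta$, and it fixes $\p D_\delta$ pointwise. In the basis of \eqref{eq:B},
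\[
\nabla\Psi=\diag\big(1-\delta^{-1},\ 1+(1-s)k_1,\ 1+(1-s)k_2\big).
\]
Since $\delta\le1/2$, we have $1-s\le s\le2(1-\delta)s$. Hence
\[
|B^{-1}\nabla\Psi|\le2,\qquad|\det\nabla\Psi|\ge\delta^{-1}-1\ge(2\delta)^{-1}.
\]
Set $\tilde\varphi=\varphi\circ\Psi$. The first bound gives $|\nabla\tilde\varphi|_\sigma\le C|\nabla\varphi|\circ\Psi$. The second gives $[\tilde\varphi]^2\le C\delta\|\varphi\|^2$ by a change of variables.
\end{proof}

\subsection{Proof of the partial-cloak estimate}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
\emph{Step 1: the layer is almost sound-hard.}
By \eqref{eq:flux} and Lemma~\ref{lem:reflect},
\[
|\la\p_\nu u,\varphi\ra|\le CM\delta^{1/2}\|\varphi\|,\qquad\varphi\in H^1(E_\delta).
\]
Taking $\varphi=\bar u$ and using $M^2\le C|Q|$ from \eqref{eq:layer}, we obtain $M\le C\delta^{1/2}\|u\|$. Lemma~\ref{lem:ext} and \eqref{eq:trace} then give
\[
\|w\|^2\le C|\la\p_\nu u-\p_\nu u^i,\bar w\ra|\le C(\delta\|u\|+1)\|w\| .
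\]
As $\|u\|\le\|w\|+C$, it follows that $\|u\|\le C$ for small $\delta$. Thus
\begin{equation}\label{eq:hard}
M\le C\delta^{1/2},\qquad|\la\p_\nu u,\varphi\ra|\le C\delta\|\varphi\| .
\end{equation}

\emph{Step 2: even and odd parts of a plane wave.}
Write $\x=(\x',x_3)$ and $f_\pm(\x)=\frac12\big(f(\x',x_3)\pm f(\x',-x_3)\big)$. For $p=e^{i\omega\x\cdot\theta}$,
\[
p_+=e^{i\omega\x'\cdot\theta'}\cos(\omega\theta_3x_3),\qquad p_-=ie^{i\omega\x'\cdot\theta'}\sin(\omega\theta_3x_3).
\]
The surface $\p D_\delta$ consists of two flat faces and a rim of area $O(\delta)$. We have $|\p_\nu p_+|\le\omega^2\delta$ on the faces and $|\p_\nu p_+|\le C$ on the rim, while $|\p_\nu p_-|\le C|\theta_3|$ on both. By \eqref{eq:trace},
\begin{equation}\label{eq:parity}
|\la\p_\nu p_+,\varphi\ra|\le C\delta^{1/2}\|\varphi\|,\qquad|\la\p_\nu p_-,\varphi\ra|\le C|\theta\cdot\n|\,\|\varphi\| .
\end{equation}

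\emph{Step 3: conclusion.}
The content need not be symmetric in $x_3$, but the domain $D_\delta$ is. Hence $w_\pm$ are radiating solutions outside $D_\delta$, and functions of opposite parity pair to zero on $\p D_\delta$. By Lemma~\ref{lem:ext},
\[
\|w_\pm\|^2\le C|\la\p_\nu w_\pm,\bar w_\pm\ra|
=C\big|\la\p_\nu u,\bar w_\pm\ra-\la\p_\nu u^i_\pm,\bar w_\pm\ra\big| .
\]
So \eqref{eq:hard} and \eqref{eq:parity} give
\[
\|w_+\|\le C\delta^{1/2},\qquad\|w_-\|\le C(\delta+|\dd\cdot\n|).
\]
Applying \eqref{eq:parity} with $p=v$, we find
\[
|\la\p_\nu v,w\ra|\le|\la\p_\nu v_+,w_+\ra|+|\la\p_\nu v_-,w_-\ra|
\le C\delta+C|\hat\x\cdot\n|\,(\delta+|\dd\cdot\n|).
\]
Since $|D_\delta|\le C\delta$ and $M\le C\delta^{1/2}$, the other two terms in \eqref{eq:amp} are $O(\delta)$, and the theorem follows.
\end{proof}

\end{document}
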